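# Coalition-Resilient Equilibria for Fair Consensus with Crash Failures

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fair consensus, n agents with conflicting binary preferences must agree on a value, each correct agent's preference being chosen with probability at least 1/n, although up to f agents may crash. Halpern and Vilaça gave a protocol from which no single rational agent wants to deviate, provided that the distribution of crashes is symmetric and satisfies a reachability condition. Their analysis does not cover coalitions.

We determine the largest coalition that can be resisted when crashes are rare. If k+f<n, one protocol is an exact equilibrium against coalitions of size k for every distribution in which the conditional probability of a crash per agent and round is below an inverse polynomial. It needs neither symmetry nor computational assumptions. The bound k+f<n is optimal, and the result fails if colluders have an instantaneous side channel.

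For arbitrary crashes, where exact equilibria are known not to exist, we show that ε-equilibria exist under the same bound. For fixed n and f they take Θ(1/ε) expected rounds.

## 1 Introduction

Consensus in synchronous systems with crash failures is a classical problem of distributed computing [11]. Its standard solutions assume that an agent follows the protocol until it crashes. If agents care about the value that is decided, the protocol should also be an equilibrium. It should moreover be *fair*, so that no agent's preference is ignored by design.

Without crashes, fair leader election can be made resilient to coalitions [2], and consensus against very large coalitions is studied in [10]. With crashes, the protocols of Bei, Chen and Zhang [4] and of Afek et al. [3] address rational agents but are not fair. Clementi et al. [6] obtain fairness against coalitions in the gossip model, with high probability and for agents that are faulty from the start. Omission failures are treated in [14], and coalitions that threaten agreement itself in [12].

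The reference result for fair consensus with crashes during the run is due to Halpern and Vilaça [9]. They prove that no fair protocol is an *ex post* equilibrium, that is, an equilibrium for every failure pattern. They then construct a Nash equilibrium for f+1<n, assuming a prior on failure patterns that treats agents symmetrically and rarely lets information get lost. Only one agent may deviate. They expect a variant of their protocol to withstand coalitions, but we know of no proof for any protocol. The following example shows what changes when two agents collude.

**Example 1.** Five agents tolerate two crashes. Carol prefers 1, and the others, including Ann and Bob, prefer 0. The agents announce their preferences, spend some rounds relaying who was missing, and then draw one of the remaining agents by lot.

Ann could claim in round 2 that she did not hear Carol in round 1. If Carol happens to crash silently in round 2, the lie removes her from the draw. But Ann must speak before she knows this. Most likely Carol's next message exposes the lie, and everybody aborts. So a lone liar is deterred.

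With Bob's help, Ann can avoid this risk. She falls silent in round 2, as if she had crashed while talking to Bob. Bob waits to see whether Carol is also silent. Only in that case does he report, in round 3, that Ann complained about Carol. All this is consistent with two real crashes, so nobody can abort. Silence itself must therefore have a price. It must have one in every round that matters, even when Carol is no longer there to benefit. □

Our results are as follows (see Table 1).

1. *(Rare crashes.)* For k+f<n we give a fair consensus protocol that runs in O(f²) expected rounds and is an exact equilibrium against coalitions of size k. It works for every prior whose *hazard*, the conditional probability that a given agent crashes in a given round, is at most p₀ = Ω(1/(nf³ log 2f)). The protocol depends neither on the prior nor on the utilities. No protocol achieves this if k+f≥n. None achieves it if k,f≥2 and colluders have an instantaneous side channel.

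2. *(Arbitrary crashes.)* For k+f<n and every ε>0 we give an ex post ε-equilibrium that runs in O(f²/ε) expected rounds and tolerates side channels. Every such protocol needs Ω(1/(n³ε)) expected rounds.

| | exact, small hazard | ex post, error ε |
|---|---|---|
| k+f<n | yes, O(f²) rounds | yes, Θ(1/ε) rounds for fixed n, f |
| k+f<n, side channel | no, if k,f≥2 | yes, Θ(1/ε) rounds for fixed n, f |
| k+f≥n | no | no, if ε<f/n |

*Table 1. Existence of fair consensus protocols that resist coalitions of size k.*

Our priors may be asymmetric, and crashes may depend on the preferences and on earlier crashes. We do not claim that they include all the priors of [9], whose protocol is also faster, taking f+1 rounds.

We use several known tools. From [9] we take secret sharing [13] of the lottery, random numbers as proofs of receipt, and the exclusion of crashed agents from the draw. A hidden random stopping time is standard in rational secret sharing [8,7,1]. As for doomsday equilibria [5], we verify the equilibrium through a guarantee that one player enforces from its own observations, by threatening an outcome that is worst for all. The new ingredients are a lottery that puts a price on silence, and an argument that charges every successful lie to a much more likely unsuccessful one.

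## 2 Resilient Equilibria for Fair Consensus

In this section we recall the model of [9] and define priors of bounded hazard and equilibria against coalitions.

**Rounds and crashes.** The agents are 1,…,n, and 1≤f<n. They communicate in synchronous rounds over private pairwise channels. In each round an agent *emits* a message to every agent, itself included. These messages depend on its preference, its private random tape, and what it received in earlier rounds.

A *crash* (j,t,A) means that the round-t messages of j reach only the agents in A, and that j takes no further step. Agent j gets no warning. A *failure pattern* F is a set of at most f crashes of distinct agents. We write U_t for the set of agents that do not crash before round t. An agent is *correct* if it never crashes. A *context* (v,F) consists of preferences v∈{0,1}ⁿ and a failure pattern. Random tapes are independent of each other and of the context.

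**Fair consensus.** An agent decides at most once, on 0, 1 or ⊥ (abort). The *outcome* is x∈{0,1} if all correct agents decide x, and ⊥ otherwise. A protocol *solves fair consensus* if, in every context:

- almost surely the outcome is not ⊥, and every decided value is some agent's preference;
- if c correct agents prefer x, the outcome is x with probability at least c/n.

**Utilities and deviations.** Agent i receives a_i if the outcome is v_i, b_i if it is 1−v_i, and c_i if it is ⊥, where a_i>b_i>c_i. This holds even if i crashes.

A *deviation* of a coalition K replaces the strategies of its members by arbitrary ones, which may depend on v. Members may share randomness and send each other anything over the network, and they remain subject to F. Agents outside K are *honest*. A coalition is *like-minded* if all its members have the same preference.

In a deviation *with a side channel*, a single controller runs all members. After each round it knows what they emitted and received, and which of them have crashed. Side channels are excluded unless we mention them.

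**Priors.** A *prior* π is a distribution on contexts. It has *hazard at most p* if every agent j crashes in every round t with conditional probability at most p. The conditioning is on v, on the crashes before round t, and on the crashes of the other agents in round t. For instance, agents may crash independently at rates at most p, with each round conditioned on the total staying at most f.

**Lemma 1.** *Let π have hazard at most p<1. Condition on v and on the crashes before round t, and let C_t be the set of crashes in round t. Then Pr[C_t≠∅] ≤ np, and for every set C,*

Pr[C_t ⊋ C] ≤ ((1−p)⁻ⁿ − 1) · Pr[C_t = C].

*Proof.* The first claim is a union bound. If j does not crash in C, the sets obtained by adding a crash of j to C have total probability at most (p/(1−p))·Pr[C_t=C]. By induction, adding crashes of exactly the agents in a set J gives total probability at most (p/(1−p))^{|J|}·Pr[C_t=C]. Sum over all nonempty J. □

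**Resilient equilibria.** A protocol is a *k-resilient equilibrium for π* if the following holds conditionally on each v of positive probability. No deviation of at most k agents increases the expected utility of one member without decreasing that of another.

For k=1 this implies the π-Nash equilibrium of [9]. One cannot ask that no member ever gain, because the only agent that prefers 1 can always help a partner by acting as if it preferred 0. For like-minded coalitions we do prove that no member gains.

**Lemma 2.** *Suppose that a protocol solves fair consensus, and that no like-minded coalition of size at most k can increase the probability that its preference is the outcome. Then the protocol is a k-resilient equilibrium.*

*Proof.* The expected utility of i is at most b_i+(a_i−b_i)·Pr[outcome = v_i], with equality under the protocol. So i gains only if the probability of v_i increases. Then the probability of 1−v_i decreases, and every member that prefers 1−v_i loses. □

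## 3 Exact Equilibria for Rare Crashes

Put

m = ⌈32f ln(16f)⌉, M = (m+1)(f+4), p₀ = 1/(32nfM).

**Theorem 1.** *Let 1≤f<n and k≥1.*

- *If k+f<n, some protocol solves fair consensus in at most 32f(f+4) expected rounds and is a k-resilient equilibrium for every prior of hazard at most p₀.*
- *If k+f≥n, then for every p>0 there is a prior of hazard at most p for which no fair consensus protocol is a k-resilient equilibrium.*
- *If k,f≥2 and side channels are allowed, then for no p>0 is a fair consensus protocol a k-resilient equilibrium for all priors of hazard at most p.*

We first present the protocol, then show that it is an equilibrium, and finally prove the two negative statements.

### The protocol

The protocol has two parameters: a prime q>2n and a rule for vacant seats, described below. Let δ=2n/q and N=32n³f.

Time is divided into *epochs* of f+4 rounds. An epoch consists of a *challenge round*, a *census round*, f+1 *relay rounds* and an *opening round*. Census and relay rounds are *control rounds*.

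Agent h keeps a set Q_h of *facts* of the forms pref(j,b) and gone(j). Initially Q_h={pref(h,v_h)}. Let D_h={j : gone(j)∉Q_h}.

**Messages.** Agent h emits the following.

- In every round t, it sends each agent u a fresh uniform *challenge* c_t(h,u)∈{0,…,N−1}. It also echoes to everybody the challenges that it received in round t−1.
- In a census round, it sends everybody the *report* Q_h. It draws a uniform polynomial φ_h of degree less than n−f over the field 𝔽_q, and sends the *share* φ_h(u) to each agent u.
- In a relay round t, it sends everybody the *report* (Q_h,S_h), where S_h is the set of agents that it heard in round t−1. For each u∈S_h, the message to h′ includes a *receipt*: the value of c_{t−2}(h′,u) that u echoed in round t−1.
- In an opening round, it sends everybody the list of shares that it received in this epoch.

Here h *hears* u if it receives from u a well-formed report or, in an opening round, a well-formed list. Other missing or malformed entries are read as 0.

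**Update.** After a control round, Q_h becomes the union of the fact sets in the reports received, including h's own. After a census round, h also adds gone(j) for every j that it did not hear.

An agent that has decided keeps sending and updating, but marks all its messages with a *flag*. Appendix A shows that it may instead halt after one flagged round.

**Tests.** An undecided agent h decides ⊥ as soon as one of the following fails.

- **(T1)** No received message is flagged.
- **(T2)** Every agent heard in a control round was heard by h in all earlier control rounds.
- **(T3)** In the first census, a report received from i has the form {pref(i,b)}. In later censuses, every received report equals h's own.
- **(T4)** In a relay round t, every received report (Q,S) satisfies three conditions.
  - (a) Its receipts are correct.
  - (b) S contains every agent that h hears in round t.
  - (c) If h heard all of S in round t−1, then Q is the result of applying the update of round t−1 to the reports that h received from S.
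- **(T5)** In an opening round, h hears at least n−f agents, all of them in D_h. Moreover, Q_h does not contain both pref(j,0) and pref(j,1) for any j.

If these tests pass, h∈D_h, and every j∈D_h has exactly one *recorded preference* in Q_h. It has at least one because h heard j in the first census.

**The lottery.** Suppose h is still undecided after the tests of an opening round. It takes the n−f least agents that it heard. For each j∈D_h it interpolates a polynomial of degree less than n−f through the shares of φ_j that these agents sent. Let z∈{0,…,q−1} be the sum of the constant terms in 𝔽_q.

If z≥2n, agent h *continues* to the next epoch. Otherwise it writes z=2(d−1)+b with d∈{1,…,n} and b∈{0,1}. We call d a *seat*. If d∈D_h, then h decides the recorded preference of d. Otherwise the seat is *vacant*, and one of two rules applies.

- *Coin rule.* If both values occur in the pref facts of Q_h, decide b. Otherwise decide the only value that occurs.
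- *Succession rule.* Decide the recorded preference of the first agent of D_h after d in cyclic order.

Theorem 1 uses the coin rule. The succession rule is used in Section 4.

When everybody follows the protocol, the fact sets and reports depend only on the context. We call them the *reference* sets and reports.

**Lemma 3.** *With either rule, the protocol solves fair consensus in (f+4)/δ expected rounds. At the start of the opening round of epoch e, all surviving agents have the same reference set. The corresponding set D_e contains all these agents, and contains only agents that had not crashed before the census of epoch e.*

*Proof.* One of the f+1 relay rounds has no crash. After it, all survivors hold the same set, and the remaining relay rounds do not change it. This is the usual flooding argument [11]. A fact gone(j) is created only if j has crashed, and every survivor creates it if j crashed before the census. This proves the claims about D_e.

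An agent heard in round t has delivered all its earlier messages. This gives (T2), (T4b) and, for the challenges of the testing agent, (T4a). Agents send the same report to everybody, which gives (T4c). The previous paragraph and the truth of all pref facts give (T3) and (T5).

An agent that sends shares in the opening round does not hold gone(j) for any j∈D_e, so it heard j in the census. Hence all survivors compute z=∑_{j∈D_e}φ_j(0). These values are uniform and independent across epochs. So all survivors decide simultaneously, with probability δ in each epoch, and (T1) never fails for an undecided agent. The decided value is some agent's preference. Every correct agent occupies its own seat in every epoch, which gives fairness. □

### What one honest agent can enforce

Fix v, a like-minded coalition K that prefers x, with |K|+f<n, and a deviation of K. By averaging, we may assume that the deviation is deterministic. For each failure pattern F, let g be the least correct honest agent. Let X be the event that g decides x. The outcome can be x only on X, so it suffices to bound Pr[X].

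Until Lemma 7, F is fixed. Let w_e be the probability that the lottery on the reference set of epoch e yields x, when z is uniform in {0,…,2n−1}. Put

V_e = ∑_{e′≥e} δ(1−δ)^{e′−e} w_{e′}.

Without a deviation, the outcome is x with probability V₁.

Under the deviation, let E_e be the event that g is still undecided after the tests of the opening round of epoch e. On E_e, define ŵ_e in the same way as w_e, but from the actual set Q_g.

The *record* of epoch e consists of all challenges, all reports, all messages emitted by members and all test results, up to and including its opening round. It also includes all decisions made by honest agents before that round. It determines E_e and ŵ_e.

**Lemma 4.** *On E_e, the value z computed by g is uniform given the record of epoch e. Consequently, let A be an event determined by that record, on which g has decided no value in {0,1} before epoch e. If the numbers β_{e′}≥0 satisfy ŵ_{e′}≤β_{e′} on A∩E_{e′} for all e′≥e, then*

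Pr[A∩X] ≤ Pr[A] · ∑_{e′≥e} δ(1−δ)^{e′−e} β_{e′}.

*This also holds with a side channel.*

*Proof.* Since |K|<n−f, there is a polynomial ψ of degree less than n−f that vanishes on K and has ψ(0)=1. For α∈𝔽_q, replace g's polynomial φ_g of epoch e by φ_g+αψ. This preserves the distribution of the tapes.

It also preserves the record. The members receive the same shares. Honest agents do not use their shares before the opening round, and no test reads the value of a share. The members emit their opening messages before they see those of the honest agents.

Consider the share of φ_g that an agent u sends to g in the opening round. If u is honest, it increases by αψ(u), because g is correct and so u received it. If u is a member, it is unchanged, and ψ(u)=0. Thus the polynomial that g interpolates for itself increases by αψ. The other polynomials are unchanged, and g∈D_g. So z increases by α, which proves uniformity.

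Each record determines the earlier ones, and E_{e′+1} requires that g continue in epoch e′. By induction, Pr[A∩E_{e′}] ≤ (1−δ)^{e′−e}Pr[A]. Given A∩E_{e′}, agent g decides x in epoch e′ with probability at most δβ_{e′}. Sum over e′. □

**Lemma 5.** *On E_e, the set D_g contains every honest agent that survives the opening round, and contains no agent that crashed before the census of epoch e. Every honest agent in D_g is recorded with its true preference. Moreover, ŵ_e ≤ w_e+f/n.*

*Proof.* The first two claims follow from (T5) and the update rule. An honest j∈D_g sent pref(j,v_j) to g in the first census, and (T5) excludes the opposite fact. So the seat of a correct honest agent yields the same value as in the reference lottery. The seat of a correct member already yields x in the reference lottery. At most f seats remain. □

### The first deviation

From now on we use the coin rule and a prime q with 32nf≤q≤64nf, which exists by Bertrand's postulate. Then

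1/(32f) ≤ δ ≤ 1/(16f) and (1−δ)^m ≤ 1/(16f).

A member i∈U_t *cheats* in control round t if, for some honest h∈U_t, its message to h does not contain its reference report. This includes sending nothing. Let σ be the first round in which some member cheats, with σ=∞ if there is none. By induction, at the start of every round t≤σ the honest agents hold their reference sets, and they emit their reference reports in round t. Wrong shares, echoes and receipts do not count as cheating.

Let O_e be the event that, at the start of the census of epoch e, some honest agent has neither crashed nor decided. Write e(s) for the epoch of round s, and for each control round s put

Y_s = {σ=s} ∩ O_{e(s)}.

These events are disjoint. The next lemma attributes the whole gain of the coalition to its first act of cheating.

**Lemma 6.** *Pr[X] − V₁ ≤ ∑_s 𝔼[1_{Y_s}·(1_X − V_{e(s)})].*

*Proof.* If g decides before epoch e, its flag reaches everybody in the challenge round, so O_e fails. Hence on O_e, agent g is undecided at the start of epoch e. In particular, O_{e+1} implies O_e, implies E_e, and implies that g continues in epoch e. Conversely, if g decides x in epoch e or later, then O_e holds.

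Let A_e be the event that O_e holds and nobody cheats before epoch e. Let B_e⊆A_e be the event that nobody cheats in epoch e either. Put

Δ_e = Pr[A_e∩X] − Pr[A_e]·V_e.

Since X⊆A₁, we have Pr[X]−V₁≤Δ₁.

On B_e∩E_e we have ŵ_e=w_e. Lemma 4 and the first paragraph give

Pr[B_e∩X] ≤ δw_e·Pr[B_e] + Pr[A_{e+1}∩X],

Pr[A_{e+1}] ≤ (1−δ)·Pr[B_e].

Since V_e=δw_e+(1−δ)V_{e+1}, it follows that Pr[B_e∩X]−Pr[B_e]·V_e ≤ Δ_{e+1}. The event A_e∖B_e is the union of the Y_s with e(s)=e. Therefore

Δ_e ≤ ∑_{s: e(s)=e} 𝔼[1_{Y_s}(1_X−V_e)] + Δ_{e+1}.

Iterate, using |Δ_e| ≤ Pr[A_e] ≤ (1−δ)^{e−1}. □

Call a control round s *contested* if, at its start, the reference set of some agent in U_s contains a fact pref(j,1−x). If s is not contested, then V_{e(s)}=1, and its term in Lemma 6 is at most 0. Let Ω_s be the event that Y_s holds and s is contested.

We say that the coalition is *lucky* in round s in each of the following cases.

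- **(L1)** Round s is a relay round, and some member that cheats in round s received the round-(s−1) message of an agent that crashed in round s−1.
- **(L2)** Some agent crashes in one of the rounds s,…,s+M−1.
- **(L3)** Round s is a relay round, and some member i∈U_s emits to an honest h∈U_s a report (Q,S) with a correct receipt for some u∈S whose round-(s−1) message did not reach i.

Let G_s be the part of Ω_s in which the coalition is not lucky.

The coalition chooses when to cheat, so we cannot bound the probability of luck simply by the probability of a crash. The next lemma is the only place where we use the prior. Its probabilities are over both the tapes and F, drawn from π given v.

**Lemma 7.** *If π has hazard at most p₀, then ∑_s Pr[Ω_s∖G_s] ≤ (1/(8f)) · ∑_s Pr[Ω_s].*

*Proof.* We bound the three cases separately.

*(L1).* Let s be a relay round. Fix the tapes and the crashes before round s−1. This determines whether σ≥s and whether O_{e(s)} holds. Whether Ω_s holds then depends only on the set C of crashes in round s−1. Let 𝒞 be the family of sets C for which it does.

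Suppose that C∈𝒞, that member i cheats towards h in round s, and that C contains a crash (u,s−1,A) with i∈A. Remove this crash from C. Then i receives exactly the same messages as before. As it has no side channel, it emits the same messages in round s. Its reference report is also unchanged, and i and h still belong to U_s. Round s remains contested, because removing a crash only adds survivors and deliveries. So the smaller set belongs to 𝒞.

Thus no inclusion-minimal set of 𝒞 satisfies (L1), and every set of 𝒞 that does satisfy it strictly contains a minimal one. Apply Lemma 1 to each minimal set and sum. After averaging over what we fixed,

Pr[Ω_s∩(L1)] ≤ ((1−p₀)⁻ⁿ−1)·Pr[Ω_s] ≤ 2np₀·Pr[Ω_s] ≤ Pr[Ω_s]/(32f).

*(L2).* The tapes and the crashes before round s determine Ω_s. By Lemma 1,

Pr[Ω_s∩(L2)] ≤ np₀M·Pr[Ω_s] = Pr[Ω_s]/(32f).

*(L3).* Fix a relay round s, a member i, an honest agent h and an agent u. Let Z be the event that all of the following hold:

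- σ≥s−1, the event O_{e(s)} holds, and s is contested;
- i,h∈U_s, and no round-(s−1) message of u reaches i;
- in round s, member i emits to h a report (Q,S) with u∈S.

On Z we have u∉{i,h}. The challenge c=c_{s−2}(h,u) is sent only to u, and h does not use it again before the end of round s. So in round s−1 only the messages of u can depend on c, and none of them reaches i. Hence, given F, the event Z and the receipt that i emits are independent of c. The receipt is therefore correct with probability 1/N given Z.

On Z, member i cheats in round s, so σ∈{s−1,s}. Round s−1 is a control round of the same epoch, and it is contested because s is. Thus Z⊆Ω_{s−1}∪Ω_s. Summing over i, h, u and s gives

∑_s Pr[Ω_s∩(L3)] ≤ (2n³/N)·∑_s Pr[Ω_s] = (1/(16f))·∑_s Pr[Ω_s].

The three bounds add up to the claim. □

We now show that without luck, cheating costs the coalition half a seat for many epochs.

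**Lemma 8.** *Fix F and s such that G_s is nonempty, and let e=e(s) and e<e′≤e+m. Then w_{e′}≥1/n, and on G_s∩E_{e′} we have ŵ_{e′} ≤ w_{e′}−1/(2n).*

*Proof.* Put U=U_s. As (L2) fails, nobody crashes from round s to the end of epoch e+m, so D_{e′}=U. The set U contains a member, namely one that cheats. Since s is contested and has no crash, both values occur in the reference sets after round s. So the reference lottery of epoch e′ works as follows:

- a seat in U yields the preference of its owner;
- every other seat yields x with probability 1/2.

In particular, w_{e′}≥1/n.

*Step 1: after round s, agent g holds a fact pref(j,1−x).* Let y∈U have such a fact in its reference set at the start of round s. If y is honest or does not cheat in round s, it reports the fact to g. Suppose then that y is a cheating member.

If s is a relay round, the fact belongs to the reference report of an agent whose round-(s−1) message reached y. As (L1) fails, that agent did not crash in round s−1. Nobody cheated in that round, so g received the same report.

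If s is a census round, it is not the first one, since y initially holds only pref(y,x). By Lemma 3, agent g then has the same reference set as y.

*Step 2: it suffices to find one devalued seat.* Assume E_{e′}. By Step 1, a vacant seat of g's lottery yields x with probability at most 1/2. By Lemma 5, the seats outside U are vacant, and the honest seats in U behave as in the reference lottery. It therefore suffices to find a member in U whose seat is vacant or is recorded with preference 1−x.

Every honest agent of U passed all its tests before the opening round of epoch e′. Otherwise its flag would have reached g, contradicting E_{e′}.

*Step 3: silence.* Suppose that some honest h∈U does not hear some u∈U in round s. Then u is a member. By (T2), agent h does not hear u in the census of epoch e+1. So it adds gone(u) and reports this to g in the next round. The seat of u is vacant from then on.

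*Step 4: false reports.* Otherwise, every honest agent of U hears all of U in round s. Some member i then sends some honest h∈U a well-formed report that differs from its reference report.

- Suppose s is a relay round, and let (Q,S) be this report. As (L1) fails, the round-(s−1) messages that reached i are exactly those of U. Test (T4b) gives S⊇U. Test (T4a) and the failure of (L3) give S⊆U. In round s−1, agent h received the reference reports of all of U. So (T4c) forces Q to be i's reference set. The report equals the reference report, a contradiction.
- Suppose s is a census round other than the first. Test (T3) forces the report to equal Q_h. By Lemma 3 this is i's reference report, again a contradiction.
- Suppose s is the first census. By (T3), the report is {pref(i,1−x)}. Agent h passes this fact to g in the next round. By (T5), the seat of i is vacant or is recorded with preference 1−x. □

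**Lemma 9.** *If k+f<n, the protocol is a k-resilient equilibrium for every prior of hazard at most p₀.*

*Proof.* Fix F and s, and let e=e(s). The events G_s and Ω_s∖G_s are determined by the record of epoch e. They imply O_e, so Lemma 4 applies to both.

On Ω_s∖G_s, take β_{e′}=w_{e′}+f/n for all e′, as Lemma 5 allows. This gives

𝔼[1_{Ω_s∖G_s}(1_X−V_e)] ≤ (f/n)·Pr[Ω_s∖G_s].

On G_s, use Lemma 8 for e<e′≤e+m, and Lemma 5 for the other epochs. The other epochs have total weight δ+(1−δ)^{m+1} ≤ 1/(8f) ≤ 1/8. Hence

𝔼[1_{G_s}(1_X−V_e)] ≤ ( (f/n)·1/(8f) − (7/8)·1/(2n) )·Pr[G_s] = −(5/(16n))·Pr[G_s].

Insert both bounds into Lemma 6 and average over F. Let W=∑_s Pr[Ω_s]. By Lemma 7, the deviation changes the probability of outcome x by at most

(f/n)·W/(8f) − (5/(16n))·(7/8)·W = −19W/(128n) ≤ 0.

Lemma 2 completes the proof. □

Lemmas 3 and 9 prove the first statement of Theorem 1.

### Lower bounds

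**Lemma 10.** *If k+f≥n, then for every p∈(0,1) there is a prior of hazard at most p for which no fair consensus protocol is a k-resilient equilibrium.*

*Proof.* Let a set K of n−f≤k agents prefer 0 and never crash. Let the other f agents prefer 1. Each of them crashes silently with probability p in every round, independently, until it has crashed. Almost surely the correct agents are exactly those of K. So by deciding 0 at once, K obtains outcome 0 almost surely.

Now suppose that everybody follows the protocol. By fairness in the failure-free context, there is a T such that some member decides 1 within T rounds with positive probability. With positive probability nobody crashes during these rounds. So the outcome is 1 with positive probability, and every member gains by deviating. □

**Lemma 11.** *Let k,f≥2 and p∈(0,1). If side channels are allowed, no fair consensus protocol is a k-resilient equilibrium for all priors of hazard at most p.*

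The idea is that a pair with a side channel can add or remove, without risk, the last message of one partner to the other. This forces the outcome to be independent of all crash times, which contradicts fairness. The proof is in Appendix B.

## 4 Approximate Equilibria for Arbitrary Crashes

In this section we drop the prior. A protocol is a *k-resilient ex post ε-equilibrium* if, in every context, no deviation of at most k agents increases the expected utility of every member i by more than ε(a_i−b_i). The deviation may depend on the context. For ε=0 no fair protocol has this property, even when k=f=1 [9, Theorem 1].

**Theorem 2.** *Let 1≤f<n, k≥1 and 0<ε≤1.*

- *If k+f<n, some protocol solves fair consensus in at most 2f(f+4)/ε expected rounds and is a k-resilient ex post ε-equilibrium, even with side channels.*
- *Every fair consensus protocol that is a 1-resilient ex post ε-equilibrium needs at least 1/(6n³ε) expected rounds in some failure-free context.*
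- *If k+f≥n and ε<f/n, no fair consensus protocol is a k-resilient ex post ε-equilibrium.*

*Proof.* For the first statement, use the succession rule and a prime q with 2nf/ε<q≤4nf/ε. Then ε/(2f)≤δ≤ε/f, and Lemma 3 gives correctness and the running time. As in Lemma 2, the members of a coalition with mixed preferences cannot all gain. So let K be like-minded and prefer x.

Consider an epoch e without a crash, and let U be the set of agents alive in it. Then D_e=U. By Lemma 5, on E_e the set D_g is obtained from U by removing members only. Suppose that a seat d yields 1−x in the reference lottery. Then the first agent of U at or after d is honest. It is also the first agent of D_g at or after d, and it is recorded with its true preference. So d yields 1−x for g too, and ŵ_e≤w_e.

At most f epochs contain a crash, and in those ŵ_e≤w_e+1. Lemma 4, applied to the sure event, gives Pr[X]≤V₁+fδ≤V₁+ε.

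For the second statement, we make the chain argument of [9] quantitative. Let agent 1 prefer 1 and all others prefer 0. Let P(F) be the probability of outcome 1 under the pattern F. We have P({(1,1,∅)})=0, because the others cannot distinguish this context from one in which everybody prefers 0.

Let r≥1 be the expected decision round of agent 2 without crashes, and put T=⌈2nr⌉≤3nr. By fairness and Markov's inequality, agent 2 decides 1 within T rounds with probability at least 1/(2n). So P({(1,T+1,∅)})≥1/(2n).

For the correct agents, a crash in round t that reaches everybody is the same as a silent crash in round t+1. We can therefore pass from the first pattern to the second in T(n−1) steps, each adding one recipient. Some step increases P by at least 1/(2nT(n−1)) ≥ 1/(6n³r). In the context reached by that step, the added recipient can ignore the message and thereby undo the increase. Hence ε≥1/(6n³r).

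For the third statement, take the preferences and the coalition of Lemma 10, and let the f other agents crash in round T+1. Under the protocol, the probability of outcome 1 tends to at least f/n as T grows. By deciding 0, the coalition reduces it to 0. □

## 5 Conclusion

Fair consensus with f crashes can be made resilient to coalitions of size k precisely when k+f<n. This holds for exact equilibria under all priors of small hazard, and for ex post equilibria with arbitrarily small error. Exact resilience depends on colluders being no faster than the network, whereas approximate resilience does not.

Three questions remain open. We do not know the largest hazard for which exact resilience is possible. Our bounds on the number of rounds match in ε, but not in n and f. Finally, we have not considered whether the threat to abort is credible off the equilibrium path, as is done for single agents in [9].

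## Appendix A. Halting

Consider the variant in which an agent halts after its first flagged round. Without deviations, all surviving agents decide in the same round, so Lemma 3 is unaffected.

A deviation against this variant can be simulated against the original protocol. The members simply discard every message that an honest agent sends after its first flagged round. They can recognise these messages, because an agent that sends them has delivered its first flag to everybody.

For the same reason, an honest agent has decided before any such message reaches it. By induction on the rounds, each honest agent has the same view in both runs up to its decision, and it emits the same messages up to its first flagged round. The outcomes therefore agree, and Theorems 1 and 2 hold for the halting variant.

## Appendix B. Proof of Lemma 11

Since f≥2, we have n≥3. Suppose that such a protocol exists. Let agent 1 prefer 1 and all others prefer 0, and let P(F) be the probability of outcome 1 under the pattern F.

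Fix a crash κ=(1,t,A), distinct agents i,j≠1, and a round u>t. Let γ and γ′ be two crashes of j in round u whose sets of recipients differ only in i. We claim that P({κ,γ})=P({κ,γ′}).

Consider the prior in which κ occurs with probability p, is then followed by γ with probability p, and no other crash occurs. Its hazard is at most p. Let the coalition {i,j} follow the protocol unless j crashes. In that case the controller runs i as if γ′ had occurred, which it can do because it knows the message that j emitted to i. The only effect is to replace the outcome distribution of {κ,γ} by that of {κ,γ′}. Both members prefer 0, so equilibrium requires P({κ,γ′})≥P({κ,γ}). Exchanging γ and γ′ proves the claim.

Whether agent 1 is a recipient of j in round u is irrelevant, as it has already crashed. Adding the other recipients one at a time shows that P({κ,(j,u,∅)}) is the same for all u>t. A third agent decides in finite time almost surely under {κ}, so this quantity tends to P({κ}) as u grows. Hence

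P({κ}) = P({κ,(j,t+1,∅)}).

The right-hand side does not depend on whether j∈A, because j sends nothing after round t. This holds for every j≠1, so P({(1,t,A)}) does not depend on A. A crash in round t that reaches everybody acts as a silent crash in round t+1, so it does not depend on t either.

Its value is 0 for the crash (1,1,∅), since the other agents cannot then tell that anybody prefers 1. But as t grows it tends to P(∅), which is at least 1/n by fairness. This is a contradiction. □
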